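\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{On the sign of the persistent current in interacting rings
with arbitrary disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sign of the persistent current, at {\it every flux} and
{\it every temperature}, for $N$ spinless fermions on a ring with arbitrary
hopping amplitudes, hopping phases and site energies. The interaction may be
any convex repulsion, including the nearest-neighbor and Coulomb cases. The
current reverses only where the effective flux is a multiple of half a flux
quantum, and between these points its direction is set by the parity of $N$.
The ground state can be degenerate at only one flux per period. At zero
temperature, and at all temperatures for nearest-neighbor repulsion, the
harmonics of the current decrease monotonically and the even ones are never
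diamagnetic. The proofs locate zeros in the complex flux plane and do not use
integrability.
\end{abstract}

\maketitle

The direction of the persistent current in a one-dimensional ring is widely
thought to be decided by the parity of the number of electrons. For
independent spinless electrons this rule goes back to the band picture of
B\"uttiker, Imry and Landauer \cite{bil}. Leggett \cite{leggett} argued
variationally that disorder and interactions do not move the flux at which
the energy is largest, and Loss \cite{loss} derived the parity effect for a
clean Luttinger liquid. Castro Neto, Campbell and Phillips \cite{ccp} gave
random phases to the hopping of integrable chains. They observed that the
phases only shift the flux, and concluded that an ensemble of such rings is
diamagnetic for odd and paramagnetic for even particle number. For general
disorder, the flux that minimizes the ground-state energy is known rigorously
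\cite{fluxphase}, and Waintal {\it et al.} \cite{waintal} located the minimum
at all temperatures and for arbitrary interactions. Such bounds compare the
free energy with its values at zero flux and at half a flux quantum. They do
not say whether the current changes sign in between, and we will see that for
some interactions it does.

Here we prove that for {\it convex repulsion} it does not. The conclusion of
Ref.~\cite{ccp} about ensembles then extends to disorder that cannot be gauged
away, to long-range forces and to all temperatures. We obtain this from a
theorem of Lee-Yang type \cite{ly}. The familiar quantum versions of that
theorem \cite{sf,rayudu} concern a field coupled to a magnetization or a
density. Ours concerns the Aharonov-Bohm flux at fixed particle number.

We place $N$ spinless fermions on a ring of $L\geq3$ sites, with $0<N<L$, and
thread it with a flux $\Phi$:
\begin{equation}
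H=-\sum_{j=1}^{L}\left(t_j\,e^{i\delta_j+2\pi i\Phi/(L\Phi_0)}\,
c^{\dag}_{j+1}c_j+{\rm h.c.}\right)+{\cal V},\qquad
{\cal V}=\sum_j\epsilon_jn_j+\sum_{i<j}V_{ij}n_in_j .
\label{ham}
\end{equation}
Site labels are taken modulo $L$, and $\Phi_0=h/e$. The amplitudes $t_j>0$,
the phases $\delta_j$ and the energies $\epsilon_j$ are arbitrary. We call the
interaction $V_{ij}=V_{ji}$ {\it convex} if
\begin{equation}
V_{i,j+1}+V_{i+1,j}\;\geq\;V_{ij}+V_{i+1,j+1}
\qquad\text{whenever $i,i+1,j,j+1$ are distinct.}
\label{convex}
\end{equation}
This holds for any nearest-neighbor repulsion $\sum_jU_jn_jn_{j+1}$ with
$U_j\geq0$. It also holds for $V_{ij}=v(|i-j|)$ if $v(r)=v(L-r)$ is convex on
$1\leq r\leq L-1$, an example being the Coulomb law
$v(r)\propto1/\sin(\pi r/L)$. Sums of convex interactions are convex.

As in Refs.~\cite{by,ccp}, a gauge transformation collects all phases on the
bond $(L,1)$. In the basis of ordered occupation states $|x\rangle$, a hop
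across this bond also carries the sign $(-1)^{N-1}$. Let $S_j$ be the matrix,
with entries 0 and 1, that moves a particle from $j$ to $j+1$. Then
\begin{equation}
H(\varphi)=-\sum_{j<L}t_j(S_j+S_j^{T})-t_L(zS_L+z^{-1}S_L^{T})+{\cal V},
\qquad z=e^{i\varphi},
\label{hphi}
\end{equation}
where
\begin{equation}
\varphi=\chi+\pi(N-1),\qquad \chi=2\pi\Phi/\Phi_0+\delta,\qquad
\delta=\sum_j\delta_j .
\end{equation}
Let $Z(\varphi)={\rm Tr}\,e^{-\beta H(\varphi)}$ be the {\it canonical}
partition function at temperature $T=1/\beta$, and let $F=-T\ln Z$. At $T=0$,
$F$ means the ground-state energy $E$. Since $H(\varphi)^T=H(-\varphi)$, the
function $F$ is even as well as $2\pi$-periodic. The current is
$I=-\partial F/\partial\Phi=-(2\pi/\Phi_0)F'(\varphi)$.

We will prove three statements for every ring that obeys (\ref{convex}).

(i) {\it At every $T\geq0$, $F$ is real analytic for $|\varphi|<\pi$, and
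$F'(\varphi)>0$ for $0<\varphi<\pi$. Hence}
\begin{equation}
{\rm sgn}\,I=(-1)^N\,{\rm sgn}\sin\chi\qquad\text{whenever }\sin\chi\neq0 .
\label{sign}
\end{equation}

(ii) {\it The ground state is nondegenerate for $|\varphi|<\pi$.}

(iii) {\it At $T=0$, and at every $T$ if the repulsion is between nearest
neighbors only, there is a finite positive measure $\mu\neq0$ on $[0,1]$ such
that}
\begin{equation}
F'(\varphi)=\sin\varphi\int\frac{d\mu(\lambda)}{1-\lambda\sin^2(\varphi/2)},
\qquad|\varphi|<\pi .
\label{rep}
\end{equation}

All three follow from the absence of zeros in the complex strip
$|{\rm Re}\,\varphi|<\pi$, that is, for $z$ off the negative real axis. For
nearest-neighbor repulsion we show that $Z$ has no zero there. For a general
convex interaction we show the same for each diagonal element
$f_x(\varphi)=\langle x|e^{-\beta H(\varphi)}|x\rangle$.

Let us begin with nearest-neighbor repulsion. Put $\tau=\beta/M$,
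$b_j=\tau t_j$ and $a_j=e^{-\tau U_j}-b_j^2$, and define an operator $R_j$ on
the sites $j,j+1$ as follows. An empty pair has amplitude 1 and a full pair
has amplitude $a_j$. A single particle stays with amplitude 1 or hops with
amplitude $b_j$, multiplied by $z^{\pm1}$ if $j=L$. For large $M$,
\begin{equation}
a_j>0,\qquad a_j+b_j^2\leq1,
\label{ab}
\end{equation}
where the second inequality uses $U_j\geq0$. By the Trotter formula,
\begin{equation}
Z_M(z)={\rm Tr}\left(e^{-\tau\sum_j\epsilon_jn_j}R_1R_2\cdots R_L\right)^M
\end{equation}
converges to $Z$ as $M\to\infty$, locally uniformly in $z\neq0$.

Draw each $R_j$ as a vertex with two lower and two upper edges, the edges being
the pieces of the time lines of the sites. This graph lies on the space-time
torus without crossings. A term of $Z_M$ assigns an occupation
$\omega_e\in\{0,1\}$ to each edge. The flux of particles through an equal-time
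circle is $N$. Their flux through a closed timelike curve that crosses every
edge of site $L$ is the winding number $W=\sum_e\kappa_e\omega_e$, where
$\kappa_e=\pm1$ on those edges and $\kappa_e=0$ elsewhere. We move the factor
$z^W$ and the site energies onto the edges. The weight of $\omega$ is then a
product of vertex amplitudes $1,a,b$ and edge factors $y_e^{\omega_e}$, where
$y_e$ is a positive multiple of $z^{\kappa_e}$. The index $j$ on $a$ and $b$ is
left implicit.

For $z=re^{i\theta}$, the quantity $|Z_M|^2$ is a sum over pairs
$(\omega,\omega')$, each with phase $e^{i\theta(W-W')}$. We will decompose the
difference of the two copies into clusters, and write the derivative of
$|Z_M|^2$ as a sum over one marked cluster times a nonnegative remainder. The
splitting of vertices is in the spirit of Ref.~\cite{bkw}, and the exchange of
clusters in that of Ref.~\cite{sheffield}. The marked object plays the part of
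the path in the Heilmann-Lieb identity for dimers \cite{hl}.

Put an upward arrow on each edge with $(\omega_e,\omega_e')=(1,0)$ and a
downward arrow on each edge with $(0,1)$. Arrows are conserved, so a vertex has
zero, two or four of them. With four arrows, the product of the two amplitudes
takes one of three values. It is $a$ if all arrows point up or all point down,
and it is $b^2$ if both copies hop. In the remaining case it is 1, and the
arrows alternate in and out around the vertex. We give each four-arrow vertex
one of three labels. The {\it vertical} label, of weight $a$, joins each lower
edge to the upper edge of the same site. The {\it horizontal} label, of weight
$b^2$, joins the two lower edges and joins the two upper edges. Either is
allowed when each joined pair has one incoming and one outgoing arrow. The
{\it tied} label, of weight $1-a-b^2\geq0$, joins all four edges and is allowed
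only for alternating arrows. Summing over the allowed labels gives back $a$,
$b^2$ and 1 in the three cases. At a two-arrow vertex we join the two arrows.
The connected components formed in this way are the {\it clusters}.

Each cluster has a homology class $(w,n)$, given by the flux of its arrows
through the timelike curve and through the equal-time circle. Summed over all
clusters, these give $W-W'$ and $N-N=0$. Now thicken a cluster to a connected
surface. Because its arrows alternate around every junction, each boundary
circle stays on one side of the arrows, and the circles on the left are
together homologous to the cluster. A connected subsurface of the torus has
either no noncontractible boundary circle or two, and in the second case their
classes as boundaries are opposite. The class of a cluster is therefore zero or
that of a simple closed curve, which is primitive. Different clusters do not
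cross, so all nonzero classes in one configuration equal $\pm(w,n)$ for a single
primitive vector. If $n\neq0$, the constraint $\sum n=0$ forces $W=W'$. If
$n=0$, the classes are $(\pm1,0)$. In both cases $W-W'$ is the sum of $w$ over
the clusters of class $(\pm1,0)$. It follows that
\begin{equation}
\frac{\partial}{\partial\theta}|Z_M|^2
=\sum_{\gamma}i\,w(\gamma)\,e^{i\theta w(\gamma)}\,Q(\gamma).
\label{marked}
\end{equation}
Here $\gamma$ runs over all possible clusters of class $(\pm1,0)$, and
$e^{i\theta w(\gamma)}Q(\gamma)$ is the total weight of the labeled pairs that
have $\gamma$ as a cluster. A cluster is specified by its edges, its arrows, and
the labels at vertices where it takes all four edges.

To evaluate $Q(\gamma)$, let $\xi$ and $\xi'$ be the occupations of the two
copies on the edges outside $\gamma$. Since $n(\gamma)=0$, the cluster puts
equally many particles of each copy on the equal-time circle. The condition of
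having $N$ particles is thus the {\it same} condition on $\xi$ and on $\xi'$.
Let $\psi(\xi)=\prod_{e\notin\gamma}y_e^{\xi_e}$ when it holds, and
$\psi(\xi)=0$ otherwise. Then
\begin{equation}
Q(\gamma)=C_\gamma\sum_{\xi,\xi'}\psi(\xi)\,\overline{\psi(\xi')}\,
\prod_vK_v(\xi,\xi').
\label{quad}
\end{equation}
The constant $C_\gamma\geq0$ collects the $|y_e|$ on $\gamma$ and the label
weights at vertices where $\gamma$ takes all four edges. The product runs over
the other vertices. If $\gamma$ avoids $v$, the sum over labels makes $K_v$ the
amplitude of $\xi$ times the amplitude of $\xi'$, a positive semidefinite kernel
of rank one. If $\gamma$ takes two edges at $v$, particle conservation leaves
two states for the other two edges, the same in both copies. On these states
$K_v$ equals
\begin{equation}
\begin{pmatrix}1&a\\a&a\end{pmatrix},\qquad
\begin{pmatrix}b&b^2\\b^2&b\end{pmatrix},\qquad
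\begin{pmatrix}b&0\\0&ab\end{pmatrix},
\label{kernels}
\end{equation}
according as $\gamma$ passes vertically, horizontally or diagonally. The
diagonal entries are the products of amplitudes at a two-arrow vertex. The
off-diagonal entries are the weight of the label that separates $\gamma$ from
the other two arrows; no such label exists for a diagonal passage.

By (\ref{ab}), the three matrices are positive semidefinite. So is the entrywise
product of all the $K_v$, by Schur's theorem, and hence $Q(\gamma)\geq0$.
Nothing in (\ref{quad}) changes when the arrows of $\gamma$ are reversed.
Pairing each $\gamma$ with its reverse in (\ref{marked}) gives
\begin{equation}
\frac{\partial}{\partial\theta}|Z_M(re^{i\theta})|^2
=-2\sin\theta\sum_{w(\gamma)=1}Q(\gamma)\leq0,\qquad0\leq\theta\leq\pi .
\label{mono}
\end{equation}
A zero with $0\leq\theta<\pi$ would make the Laurent polynomial $Z_M$ vanish on
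an arc, and so identically, whereas $Z_M(1)>0$. Complex conjugation covers
$\theta<0$. Since $Z>0$ at $z=1$, Hurwitz's theorem carries the result to the
limit: $Z$ has no zero in the strip.

Long-range forces destroy the planar picture, and for them we use heights.
Attach an integer $h_j$ to the bond $(j,j+1)$, with $n_j=h_{j-1}-h_j$ for $j>1$
and $n_1=h_L+N-h_1$. A hop from $j$ to $j+1$ raises $h_j$ by one. The
interaction is a quadratic polynomial in the heights that is unchanged by a
common shift. Therefore, up to a constant,
\begin{equation}
{\cal V}=\sum_j\epsilon_j'n_j+\sum_{i<j}g_{ij}(h_i-h_j)^2,\qquad
2g_{ij}=V_{i,j+1}+V_{i+1,j}-V_{ij}-V_{i+1,j+1}.
\label{heights}
\end{equation}
Because $n_j^2=n_j$, the diagonal entries $V_{jj}$ are at our disposal, at the
cost of changing $\epsilon_j'$. Taking them large makes $g_{ij}\geq0$ for
adjacent bonds. For all other pairs, $g_{ij}\geq0$ is condition (\ref{convex}).

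We need an auxiliary fact about integer heights on a finite connected graph. Let
each edge $e=(u,v)$ carry a weight $p_e(h_u-h_v)\geq0$ that vanishes outside two
consecutive integers. Choose a vertex $o$, pin the heights on a nonempty set $B$
to values $k$, and define
\begin{equation}
Y_B(k)=\sum_{h:\;h|_B=k}z^{h_o}\prod_{e=(u,v)}p_e(h_u-h_v).
\label{Y}
\end{equation}
Call $k$ admissible if this finite sum has a nonzero term. The claim is that,
for $z=re^{i\theta}$ with $0\leq\theta<\pi$, {\it $Y_B(k)$ is nonzero for
admissible $k$, and its argument $A_B(k)$, continued from zero at $\theta=0$,
satisfies $A_B(k)\leq A_B(k')$ for admissible $k\leq k'$} (componentwise).
Log-concavity of the coefficients of such sums is well known
\cite{kahn,sheffield}. To control their zeros we pin vertices next to a
disagreement, as one does in disagreement percolation \cite{vdb}.

The proof is by induction on the number of unpinned vertices. If $o\in B$, then
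$Y_B(k)$ is a positive multiple of $z^{k_o}$ and the claim is clear. Otherwise
take an edge from some $u\in B$ to some $v\notin B$, and put $B'=B\cup\{v\}$.
The edge allows at most two values of $h_v$, so
\begin{equation}
Y_B(k)=Y_{B'}(k,l)+Y_{B'}(k,l+1),
\label{split}
\end{equation}
where $l-k_u$ depends only on the edge. Raising all pinned heights by one
multiplies $Y_{B'}$ by $z$. If both terms in (\ref{split}) are admissible, the
induction hypothesis thus gives
\begin{equation}
A_{B'}(k,l)\leq A_{B'}(k,l+1)\leq A_{B'}(k+1,l+1)=A_{B'}(k,l)+\theta .
\end{equation}
Since $\theta<\pi$, the two terms cannot cancel, and by continuity in $\theta$
the argument $A_B(k)$ lies between theirs. If only one term is admissible,
$A_B(k)$ equals its argument.

Now let $k\leq k'$. Suppose that some $u\in B$ with $k_u<k_u'$ has an unpinned
neighbor, and use that edge in (\ref{split}) for both $k$ and $k'$. Then
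$l+1\leq l'$. By induction, the argument of each admissible term for $k$ is at
most that of each admissible term for $k'$, so $A_B(k)\leq A_B(k')$. If there is
no such $u$, then $k$ and $k'$ differ only in the weights of edges inside $B$,
and $Y_B(k')$ is a positive multiple of $Y_B(k)$. This proves the claim.

To apply it, approximate $f_x$ by
\begin{equation}
\langle x|\Big[e^{-\tau{\cal V}}\prod_j(1+\tau t_jz_jS_j)
(1+\tau t_jz_j^{-1}S_j^T)\Big]^M|x\rangle ,
\label{trot}
\end{equation}
with $z_L=z$ and $z_j=1$ otherwise. Pin the initial heights, with $h_L=0$. Each
hopping factor introduces a new copy of $h_j$. It is joined to the old copy by
an edge with weights $1$ and $\tau t_j$, and to the current copies of
$h_{j\pm1}$ by edges that enforce $n_j,n_{j+1}\in\{0,1\}$. The energies
$\epsilon_j'$ and the final occupations are imposed by edges of the same kind.
The flux contributes $z^{h_o}$, where $o$ is the last copy of $h_L$.

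There remain the factors $q^{(h_i-h_j)^2}$, with $q=e^{-\tau g_{ij}}<1$. For
these we use Jacobi's identity
\begin{equation}
\sum_{d\in\mathbb Z}q^{d^2}\zeta^d=\prod_{l\geq1}(1-q^{2l})
(1+q^{2l-1}\zeta)(1+q^{2l-1}\zeta^{-1}).
\end{equation}
If the product is cut off at $l=m$, its coefficient of $\zeta^{h_i-h_j}$ is a
sum over auxiliary heights along a chain of $2m$ allowed edges between $h_i$ and
$h_j$. The original heights range over a finite set, so (\ref{trot}) is a
locally uniform limit of sums of the form (\ref{Y}). Both (\ref{trot}) and $f_x$
are positive at $z=1$. We apply Hurwitz's theorem as $m\to\infty$ and again as
$M\to\infty$, and conclude that $f_x$ has no zero in the strip.

We can now derive (i)--(iii). Let $f$ stand for any $f_x$, or for $Z$ in the
nearest-neighbor case. The expansion of $e^{-\beta H}$ in the hopping shows that
$f$ is a Laurent series in $z$ with nonnegative coefficients. The coefficient of
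$z$ is positive, since the particles can each move to the position of the next.
As $f$ is invariant under $z\to1/z$, it is a nonconstant entire function of
\begin{equation}
s=\sin^2(\varphi/2)=(2-z-z^{-1})/4 ,
\end{equation}
and we have shown that its zeros lie in $[1,\infty)$. A diagonal similarity
spreads the flux evenly over the bonds without changing $f$, and gives
$\ln|f|\leq C(1+|s|^{1/L})$. The order of $f$ is therefore less than one, and
Hadamard's factorization theorem yields
\begin{equation}
f(\varphi)=f(0)\prod_k(1-\lambda_ks),\qquad0<\lambda_k\leq1,\qquad
\sum_k\lambda_k<\infty ,
\label{prod}
\end{equation}
with at least one factor. Each $f_x$ is thus positive and has a negative
derivative for $0<\varphi<\pi$. Since $Z=\sum_xf_x$, this proves (i) for $T>0$.
For nearest-neighbor repulsion, (\ref{prod}) with $f=Z$ proves (iii) for $T>0$,
where $\mu$ has a mass $T\lambda_k/2$ at each $\lambda_k$.

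To reach $T=0$, let $\mu_{x,\beta}$ be the measure formed in the same way from
$f_x$, so that
\begin{equation}
-\frac1\beta\ln\frac{f_x(\varphi)}{f_x(0)}
=-2\int\frac{\ln(1-\lambda s)}{\lambda}\,d\mu_{x,\beta}(\lambda).
\label{finite}
\end{equation}
By the Perron-Frobenius theorem, the ground state of $H(0)$ is simple and has no
vanishing component. The same is true for small real $\varphi$, where the left
side of (\ref{finite}) therefore tends to $E(\varphi)-E(0)$. The right side is
at least $2s\,\mu_{x,\beta}([0,1])$, so the total masses stay bounded. Every
weak limit point reproduces $E(\varphi)-E(0)$ for small $s>0$, and this fixes
all its moments. Hence $\mu_{x,\beta}$ converges to a measure $\mu$ that does
not depend on $x$. For $s\notin[1,\infty)$ the integrand is continuous on
$[0,1]$. Throughout the strip, then,
\begin{equation}
-\frac1\beta\ln f_x(\varphi)\longrightarrow{\cal E}(\varphi)\equiv
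E(0)-2\int\frac{\ln(1-\lambda s)}{\lambda}\,d\mu(\lambda),
\label{calE}
\end{equation}
and ${\cal E}$ is holomorphic. For real $\varphi$, summing over $x$ shows that
$E={\cal E}$, and differentiation gives (\ref{rep}).

For complex $\varphi$, let $E_\nu$ be the eigenvalues of $H(\varphi)$. The terms
of $Z=\sum_\nu e^{-\beta E_\nu}$ with the smallest ${\rm Re}\,E_\nu$ form, apart
from a common exponential, a nonzero almost periodic function of $\beta$. Thus
$\limsup_{\beta\to\infty}\beta^{-1}\ln|Z|=-\min_\nu{\rm Re}\,E_\nu$. Comparison
with $|Z|\leq\sum_x|f_x|$ gives
\begin{equation}
{\rm Re}\,E_\nu(\varphi)\geq{\rm Re}\,{\cal E}(\varphi)
\qquad\text{in the strip.}
\label{lowest}
\end{equation}
If $\mu$ were zero, (\ref{lowest}) would keep $Z$ bounded for $z>0$, although
its Laurent coefficients are nonnegative and that of $z$ is positive. So
$\mu\neq0$, which completes (i) and (iii).

By Rellich's theorem \cite{kato}, the eigenvalues of the Hermitian analytic
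family $H(\varphi)$ can be labeled so that each $E_\nu$ is analytic near the
real axis. Suppose that $E_\nu={\cal E}$ at some point of $(-\pi,\pi)$. By
(\ref{lowest}), the harmonic function ${\rm Re}(E_\nu-{\cal E})$ has a minimum
there, so $E_\nu={\cal E}$ on the whole interval. At $\varphi=0$ only one label
has this property. This proves (ii).

The representation (\ref{rep}) constrains the whole shape of the current
wherever (iii) applies. The total mass of $\mu$ is $F''(0)$, and the denominator
lies between $\cos^2(\varphi/2)$ and 1. Hence, for $0\leq\varphi<\pi$,
\begin{equation}
F''(0)\sin\varphi\leq F'(\varphi)\leq2F''(0)\tan(\varphi/2),\qquad
F(\pi)-F(0)\geq2F''(0).
\label{bounds}
\end{equation}
Since $F'$ is integrable, $\mu$ has no mass at $\lambda=1$, and Fourier
coefficients can be computed under the integral sign. With
$\lambda=4\rho/(1+\rho)^2$ and $0\leq\rho<1$, the kernel in (\ref{rep}) equals
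$(1+\rho)^2\sum_{m\geq1}(-\rho)^{m-1}\sin m\varphi$. The Fourier series of the
current is therefore
\begin{equation}
I=\frac{2\pi}{\Phi_0}\sum_{m\geq1}(-1)^{mN}I_m\sin m\chi,\qquad
I_m=\int(1+\rho)^2\rho^{m-1}\,d\mu .
\label{harm}
\end{equation}
Thus $I_1\geq I_2\geq\cdots\geq0$ and $I_m^2\leq I_{m-1}I_{m+1}$. The odd
harmonics follow the parity of $N$, and the even ones are never diamagnetic. A
paramagnetic current of period $\Phi_0/2$ is familiar from ensemble averages for
independent electrons \cite{bm}. By (\ref{harm}), its sign is already fixed in
each interacting sample.

Let us return to the charge stiffness
$D_c=(L/2)\,\partial^2F/\partial\Phi^2|_{\Phi=0}$ \cite{kohn}, which is the
quantity studied in Ref.~\cite{ccp}. Differentiating (\ref{rep}) shows that
$F''>0$ for $|\varphi|<\pi/2$. At fixed $\delta\in(-\pi,\pi]$, the stiffness is
therefore positive for $|\delta|<\pi/2$ if $N$ is odd, and for $|\delta|>\pi/2$
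if $N$ is even. This range is optimal. For a weak link, first-order perturbation
theory gives $F={\rm const}-2t_L\langle S_L\rangle\cos\varphi+O(t_L^2)$, where
$\langle S_L\rangle>0$ is evaluated at $t_L=0$. The same limit saturates the
lower bounds in (\ref{bounds}). Beyond $\pi/2$ the sign depends on the sample,
since a clean free ring has $E\propto-\cos(\varphi/L)$ and $E''>0$ for all
$|\varphi|<\pi$. In particular, we do not find the sign change at
$|\varphi|=2\pi/3$ reported in Ref.~\cite{ccp}.

The ensemble statement of Ref.~\cite{ccp}, on the other hand, holds for every
convex interaction and at every temperature. Let $\delta$ be uniformly
distributed on $[-\alpha,\alpha]$, with $0<\alpha<\pi$ and all other parameters
fixed. The stiffness of the averaged free energy is
\begin{equation}
\bar D_c=\frac{L}{2\alpha}\left(\frac{2\pi}{\Phi_0}\right)^2\times
\begin{cases}
F'(\alpha)>0, & N\text{ odd},\\
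-F'(\pi-\alpha)<0, & N\text{ even},
\end{cases}
\label{ensemble}
\end{equation}
where the signs come from (i). For $\alpha=\pi$ the averaged free energy is
independent of the flux. A further average over $t_j$, $\epsilon_j$ and
$V_{ij}$, independent of $\delta$, preserves the signs. Equation
(\ref{ensemble}) also shows that bounds on the extrema of $F$ could not have
given this result: its validity for all $\alpha$ is equivalent to (\ref{sign}).

Finally, condition (\ref{convex}) cannot simply be dropped. Take $L=5$, $N=2$,
$t_j=1$ and $\epsilon_j=0$, with a repulsion $U$ between second neighbors only.
Up to a constant, this is the same as an attraction $-U$ between first
neighbors. Spread the flux evenly, and consider states proportional to
$e^{2\pi im(x_1+x_2)/5}$ with the particles at separation 1 or 2. They reduce
$H$ to the blocks
\begin{equation}
\begin{pmatrix}0&-g\\-g&U-g\end{pmatrix},\qquad
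g=2\cos\frac{\varphi-2\pi m}{5},\qquad m=0,\dots,4 .
\end{equation}
For large $U$ we get $E=-\max_mg^2/U+O(U^{-2})$. Thus $UE(\pi)\to-4$, while
$UE(\pi/2)\to-4\cos^2(\pi/10)$, and so $E(\pi)<E(\pi/2)$. The two fermions move
as a pair, and the current reverses within the half period. On a lattice, then,
even Leggett's upper bound $E(\varphi)\leq E(\pi)$ needs a restriction on the
interaction. Statement (i) establishes it for convex repulsion and extends it to
$T>0$.

To summarize, a ring of spinless fermions with convex repulsion obeys the parity
rule at every flux and temperature, whatever the disorder in its hopping and
site energies. The random phases shift the flux, while the remaining disorder
changes the size and shape of the current but not its sign. Its ground state has
no level crossing away from $\varphi=\pi$. Two questions are left open. We have
not proved (\ref{rep}) at $T>0$ for long-range forces, and our methods do not
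cover weak attraction, which includes the attractive part of the Luttinger
regime considered in Ref.~\cite{ccp}.

\end{document}
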